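\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mul}{\mathrm{mul}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dd}{\mathrm d}
\newcommand{\iM}{\mathrm i_{\mathrm{Maslov}}}
\newcommand{\jM}{\mathrm j}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Uc}{\mathcal U}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
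\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[An Index Theorem without Signs]{An Index Theorem without Signs for a Class of Strongly Indefinite Variational Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piccione and Tausk expressed the index of a restricted semi-Riemannian index form as a difference of two Maslov indices. We prove that this index is a count without signs, as in Riemannian geometry. It equals both a number of relative focal instants and a number of real eigenvalues, with no nondegeneracy assumption at either endpoint. We also obtain Morse relations for geodesics in situations where the reduction by Killing fields degenerates. In particular, for an open and dense set of G\"odel-type metrics over a compact base, any two points are joined by a geodesic in every homotopy class. An example shows that this fails for some G\"odel-type metrics.
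\end{abstract}

\maketitle

\section{Introduction}

The classical Morse index theorem identifies three numbers attached to a Riemannian geodesic: the index of the second variation, the number of conjugate points, and the number of negative eigenvalues of the Jacobi operator. For an indefinite metric all three lose their meaning. The index form $I$ has infinite index, conjugate points may accumulate \cite{Hel,PT3}, and the Jacobi operator need not have real spectrum. The usual substitutes are the Maslov index and the spectral flow. These are algebraic counts, in which contributions of opposite signs cancel.

A genuine Morse index can be recovered by restricting $I$. Given a distribution $\Dc$ along the geodesic, let $\Kc$ be the space of variational fields that solve the Jacobi equation in the directions of $\Dc$. Extending their work \cite{PT2}, Piccione and Tausk proved in \cite[Theorem 3.2]{PT} that, if $\Dc$ contains a maximal negative distribution, then
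\begin{equation}\label{eq:PT}
n_-(I|_\Kc)=\iM(X,\ell_0)-\iM(X_\red)+n_-\big(B(a)^{-1}|_P\big).
\end{equation}
Here $(X,\ell_0)$ is the Jacobi system with its initial condition and $X_\red$ is a reduced system determined by $\Dc$. They assume that the initial condition is nondegenerate, and that the final instant is neither focal for $(X,\ell_0)$ nor conjugate for $X_\red$.

The algebraic counts have since been studied in great generality. See \cite{MPP} for the spectral flow, \cite{GPP,Zhu} for degenerate endpoints and general boundary conditions, and \cite{BP,Vit} for restrictions to subspaces. Less is known about counts without signs. The closest result is due to Javaloyes, Masiello and Piccione \cite{JMP}. They take a Lorentzian metric and a distribution spanned by a suitable timelike Jacobi field. They count certain \emph{pseudo focal} instants and obtain the index of $I$ on a hyperplane of $\Kc$. This determines $n_-(I|_\Kc)$ up to a term equal to $0$ or $1$.

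The main goal of this paper is to recover the full classical statement for $I|_\Kc$. Theorem~\ref{thm:main} says that $n_-(I|_\Kc)$ equals the number of \emph{relative focal instants}, counted with positive multiplicities, plus an initial term which vanishes for fixed endpoints. These instants are finite in number, whatever the conjugate sets of $X$ and $X_\red$ are. The index also equals the number of positive eigenvalues of a boundary value problem with a semidefinite weight. The theorem holds in every signature, $\Dc$ need not be spanned by Jacobi fields, and the three nondegeneracy assumptions are dropped. The eigenvalue count needs no assumption on $\Dc$ either, while the count of instants can fail for degenerate $\Dc$ (Example~\ref{ex:null}). For completeness the theorem includes the degenerate form of \eqref{eq:PT}, in the spirit of \cite{GPP,Zhu}.

Our second goal is the corresponding step in the global theory. Formula \eqref{eq:PT} was used in \cite[Theorem 4.8]{PT} to prove Morse relations on G\"odel-type manifolds $M_0\times\R^r$. The hypothesis there is that the reduced problem is uniformly nondegenerate along \emph{every} path in $M_0$. The variational results of \cite{CS,BCF1,BCF2} allow various growth conditions, but they keep this nondegeneracy. Other known results use a timelike or causal Killing field \cite{CFS,BC}, or a globally hyperbolic splitting with conditions at infinity \cite{AM}.

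We use instead a functional whose Morse index is the Maslov index plus a constant, whether or not the reduced system degenerates. It gives Morse relations (Theorem~\ref{thm:morse}) in the case of \cite[Theorem 4.8]{PT} and in two further cases. The first is an explicit open and dense set of G\"odel-type metrics over any compact base. The second is a class of Lorentzian metrics that need be neither stationary nor of G\"odel type. In the first case the homology of the loop space has to be replaced by a different relative homology. Subsection~\ref{sub:example} shows that neither this change nor the restriction to generic metrics can be avoided. We treat only bounded coefficients, so G\"odel's own universe is not covered.

The paper is organized as follows. Section~\ref{sec:sds} collects the facts we need on symplectic differential systems. The index theorem is proved in Section~\ref{sec:index}, and Section~\ref{sec:geo} deals with geodesics.

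\section{Symplectic Differential Systems}\label{sec:sds}

We write $n_-(J)$ and $n_+(J)$ for the index and the coindex of a symmetric bilinear form $J$. A bounded form on a Hilbert space is called \emph{Fredholm}, \emph{compact} or \emph{invertible} if the operator representing it is so. It is \emph{essentially positive} if it is the sum of a compact form and an inner product equivalent to the given one. The following facts are standard.

\begin{lem}\label{lem:forms}
Let $J$ be a symmetric Fredholm form, let $V$ be a closed subspace, and let $\perp$ denote $J$-orthogonality.
\begin{itemize}
\item[(a)] $V^{\perp\perp}=V+\Ker J$.
\item[(b)] If $J$ is essentially positive, then
\[n_-(J)=n_-(J|_V)+n_-(J|_{V^\perp})+\dim(V\cap V^\perp)-\dim(V\cap\Ker J).\]
\item[(c)] Let $J_\varepsilon=J+\varepsilon J'+O(\varepsilon^2)$ be symmetric forms, with $J'$ positive definite on $\Ker J$. For small $\varepsilon>0$, $J_\varepsilon$ is invertible and $n_-(J_\varepsilon)=n_-(J)$.
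\end{itemize}
\end{lem}
\begin{proof}
(a) If $T$ represents $J$, then $TV$ is closed, so $V^{\perp\perp}=T^{-1}(TV)$.

(b) We may factor out $\Ker J$. Then $N=V\cap V^\perp$ is the kernel of $J$ both on $V$ and on $V^\perp$. Write $V=V_1\oplus N$ and $V^\perp=V_2\oplus N$ with $V_1,V_2$ closed. The form $J$ is invertible on $V_1\oplus V_2$. In $(V_1\oplus V_2)^\perp$ the subspace $N$ is its own orthogonal, so $J$ has index $\dim N$ there.

(c) On a complement of $\Ker J$, the form $J_\varepsilon$ is invertible and has constant index. Its Schur complement is $\varepsilon J'|_{\Ker J}+O(\varepsilon^2)$, which is positive definite.
\end{proof}

We follow the terminology of \cite{PT}. A \emph{symplectic differential system} $X$ on $[a,b]$ is a system
\[v'=Av+B\alpha,\qquad \alpha'=Cv-A^*\alpha\]
in $\R^n\oplus{\R^n}^*$ with smooth coefficients, where $B$ and $C$ are symmetric and $B(t)$ is nondegenerate. Let $k$ be the index of $B(t)$. We put $\alpha_v=B^{-1}(v'-Av)$, and we call $v$ a solution if $(v,\alpha_v)$ is one. An initial condition is a Lagrangian subspace
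\[\ell_0=\{(v,\alpha):v\in P,\ \alpha|_P+Sv=0\},\]
where $P\subset\R^n$ is a subspace and $S$ is a symmetric form on $P$. It is \emph{nondegenerate} if $B(a)^{-1}|_P$ is nondegenerate. For $P=\{0\}$ we get $L_0=\{0\}\oplus{\R^n}^*$, which is understood when no initial condition is named. An instant $t>a$ is \emph{focal} (\emph{conjugate}, if $\ell_0=L_0$) when some nonzero solution of $(X,\ell_0)$ has $v(t)=0$.

The \emph{index form} is defined on $\Hc=\{v\in H^1([a,b],\R^n):v(a)\in P,\ v(b)=0\}$ by
\[I(v,w)=\int_a^b B(\alpha_v,\alpha_w)+C(v,w)\,\dd t-S\big(v(a),w(a)\big).\]
Its kernel consists of the solutions of $(X,\ell_0)$ that vanish at $b$. The form $I$ is Fredholm. Indeed, it differs from $\int B^{-1}(v',w')$ by a compact form, and $v\mapsto v'$ identifies $\Hc$ with a closed subspace of finite codimension in $L^2$.

The flow of $X$ carries $\ell_0$ to a curve of Lagrangians $\ell(t)$. If $\ell_0$ is nondegenerate and $b$ is not focal, $\iM(X,\ell_0)$ is the Maslov index of $\ell|_{[a+\delta,b]}$ relative to $L_0$, for small $\delta>0$. The sign is chosen so that the crossing form is $B(t)|_{\ell(t)\cap L_0}$.

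To cover all cases, let $X^\varepsilon$ be obtained from $X$ by replacing $C$ with $C+\varepsilon\Id$. By Lemma~\ref{lem:forms}(c), $b$ is not focal for $(X^\varepsilon,\ell_0)$ when $\varepsilon>0$ is small. Let $\mu$ be the Robbin--Salamon index \cite{RS} of the corresponding curve on the whole of $[a,b]$, with the same sign convention. By homotopy invariance $\mu$ does not depend on $\varepsilon$. We set
\[\jM(X,\ell_0)=\mu-\tfrac12(n-\dim P)+k.\]
If $\ell_0$ is nondegenerate, the instant $a$ contributes to $\mu$ one half of the signature of $B(a)$ on the annihilator of $P$. That restriction has index $k-n_-(B(a)^{-1}|_P)$. Hence, whenever $\iM(X,\ell_0)$ is defined,
\[\jM(X,\ell_0)=\iM(X,\ell_0)+n_-\big(B(a)^{-1}|_P\big).\]

Let $\Dc=(\Dc_t)$ be a smooth family of $r$-dimensional subspaces of $\R^n$, and put
\[\Sc=\{v\in\Hc:v(a)=0,\ v(t)\in\Dc_t\text{ for all }t\},\qquad \Kc=\{v\in\Hc:I(v,\Sc)=0\}.\]
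Fix a smooth frame $Y=(Y_1,\dots,Y_r)$ of $\Dc$, orthonormal for the Euclidean product. Then $v\in\Hc$ lies in $\Kc$ iff it is a \emph{solution along} $\Dc$, that is,
\begin{equation}\label{eq:along}
\big(\alpha_v(Y_i)\big)'=B(\alpha_v,\alpha_{Y_i})+C(v,Y_i),\qquad i=1,\dots,r,
\end{equation}
in the weak sense.

The family $\Dc$ is \emph{nondegenerate} if $B(t)^{-1}|_{\Dc_t}$ is nondegenerate for all $t$. In that case \eqref{eq:along}, written for $v=Yf$, is a symplectic differential system for $f$ and $\varphi=Y^*\alpha_{Yf}$. This is the \emph{reduced system} $X_\red$. The map $f\mapsto Yf$ carries its index form to $I|_\Sc$, and $(X^\varepsilon)_\red=(X_\red)^\varepsilon$; see \cite[Definition 2.11, Lemmas 2.12 and 2.13]{PT}.

We call $\Dc$ \emph{admissible} if $B(t)^{-1}|_{\Dc_t}$ has index $k$ for all $t$. Then $\Dc_t$ contains a maximal negative subspace, so its $B^{-1}$-orthogonal is positive definite and $\Dc$ is nondegenerate. In this notation, \eqref{eq:PT} reads as follows.

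\begin{teo}[{\cite[Theorem 3.2]{PT}}]\label{thm:PT}
If $\Dc$ is admissible, $\ell_0$ is nondegenerate, and both $I$ and $I|_\Sc$ have trivial kernel, then $n_-(I|_\Kc)=\jM(X,\ell_0)-\jM(X_\red)$.
\end{teo}

\section{The Index Theorem}\label{sec:index}

Throughout this section $(X,\ell_0)$ and $\Dc$ are as above, and we use the following notation:
\begin{itemize}
\item $\Zc=\Kc\cap\Sc$ is the kernel of $I|_\Sc$, and $\Zc_0=\Ker I\cap\Sc$;
\item $\dim_\Sc V=\dim V/(V\cap\Sc)$ for a subspace $V$;
\item $\Wc_t=\{v\in\Hc:v(s)\in\Dc_s\text{ for all }s\in[t,b]\}$, so that $\Sc\subset\Wc_t\subset\Wc_b=\Hc$;
\item $\Kc_t=\Kc\cap\Wc_t$, $\ \Nc_t=\Ker(I|_{\Wc_t})$ and $\nu(t)=\dim_\Sc\Nc_t$;
\item $W(t)$ is any smooth curve of positive semidefinite forms on $\R^n$ with kernel $\Dc_t$, and
\[\mathsf W(v,w)=\int_a^bW(v,w)\,\dd t+\langle v(a),w(a)\rangle.\]
\end{itemize}

For $t>a$, the space $\Wc_t$ is the sum of $\Sc$ and the elements of $\Hc$ that vanish on $[t,b]$. Hence, for nondegenerate $\Dc$, the space $\Nc_t$ consists of the maps $v$ such that:
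\begin{enumerate}
\item $v$ is a solution of $(X,\ell_0)$ on $[a,t]$;
\item $v=Yf$ on $[t,b]$, where $f$ is a solution of $X_\red$ with $f(b)=0$;
\item $v$ and $\alpha_v|_\Dc$ are continuous at $t$.
\end{enumerate}
Similarly, $\Kc_a$ consists of the maps $Yf$ where $f$ solves $X_\red$, $f(b)=0$ and $(Yf)(a)\in P$. It has dimension at most $r$.

\begin{defin}
An instant $t\in[a,b[$ is a \emph{relative focal instant} if its \emph{multiplicity}
\[\mul_\Dc(t)=\nu(t)-\lim_{s\downarrow t}\nu(s)\]
is not zero. A real number $\tau$ is a \emph{relative eigenvalue} if its \emph{multiplicity}
\[m(\tau)=\dim_\Sc\Ker(I+\tau\mathsf W)\]
is not zero.
\end{defin}

The elements of $\Ker(I+\tau\mathsf W)$ are the solutions, vanishing at $b$, of the problem in which $C$ and $S$ are replaced by $C+\tau W$ and $S-\tau\langle\cdot,\cdot\rangle$. Defining a multiplicity as a jump of dimension is the device used by Kratz \cite{Kr} for systems without unique continuation.

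We need two preparatory lemmas.

\begin{lem}\label{lem:pos}
Let $\Dc$ be nondegenerate. Then $I$ is Fredholm on $\Sc$ and on each $\Wc_t$. If $\Dc$ is admissible, $I|_\Kc$ is essentially positive. Otherwise $n_-(I|_\Kc)=+\infty$.
\end{lem}
\begin{proof}
Let $\tilde Y$ be a frame of the $B^{-1}$-orthogonal of $\Dc$, and write $v=Yf+\tilde Yh$. Up to a compact form,
\[I(v,v)=\int_a^b\mathfrak B(f',f')+\tilde{\mathfrak B}(h',h')\,\dd t,\]
where $\mathfrak B=Y^*B^{-1}Y$ and $\tilde{\mathfrak B}=\tilde Y^*B^{-1}\tilde Y$ are invertible. The map $v\mapsto(f',h')$ identifies $\Wc_t$ with a closed subspace of finite codimension in $L^2([a,b],\R^r)\oplus L^2([a,t],\R^{n-r})$. So $I$ is Fredholm on $\Wc_t$. The same holds on $\Sc$, which has finite codimension in $\Wc_a$.

By \eqref{eq:along}, the map $v\mapsto Y^*\alpha_v$ is bounded from $\Kc$ to $H^1$. It differs from $\mathfrak Bf'$ by terms of order zero in $v$. Thus $v\mapsto f'$ is compact from $\Kc$ to $L^2$.

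Since $I|_\Sc$ is Fredholm, $\Kc+\Sc$ has finite codimension in $\Hc$. As $h=0$ on $\Sc$, it follows that $v\mapsto h'$ is a Fredholm operator from $\Kc$ to $L^2$. Moreover $I|_\Kc$ is a compact perturbation of $\int\tilde{\mathfrak B}(h',h')$. The last two assertions follow, because $\tilde{\mathfrak B}$ is positive definite iff $\Dc$ is admissible.
\end{proof}

\begin{lem}\label{lem:nest}
Let $\Dc$ be nondegenerate. Then:
\begin{itemize}
\item[(a)] $\dim\Ker(I|_{\Kc_t})=\dim\Zc+\nu(t)$;
\item[(b)] $\Kc_t=\bigcap_{s>t}\Kc_s$ for $t<b$, and $\bigcup_{s<t}\Kc_s$ is dense in $\Kc_t$ for $t>a$.
\end{itemize}
\end{lem}
\begin{proof}
(a) In $\Wc_t$, the space $\Kc_t$ is the orthogonal of $\Sc$. By Lemma~\ref{lem:forms}(a), the orthogonal of $\Kc_t$ is $\Sc+\Nc_t$. Since $\Nc_t\subset\Kc_t$, we get $\Ker(I|_{\Kc_t})=\Zc+\Nc_t$. Finally $\Nc_t\cap\Zc=\Nc_t\cap\Sc$.

(b) The first assertion holds because the elements of $\Hc$ are continuous. For the second, define $\Psi:\Hc\to\Sc^*$ by $\Psi v=I(v,\cdot)|_\Sc$, so that $\Kc=\Ker\Psi$. The spaces $\Psi(\Wc_s)$ increase with $s$. They contain $\Psi(\Sc)$, which is closed and has finite codimension. Hence they are closed, and they are constant for $s$ in some interval $[s_0,t[$.

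Let $v=Yf+\tilde Yh\in\Kc_t$. Since $h(t)=0$, cutting off $h$ near $t$ gives $v_s\in\Wc_s$ with $v_s\to v$ as $s\uparrow t$. Then $\Psi v_s\to0$ in $\Psi(\Wc_{s_0})$. By the open mapping theorem there are $w_s\in\Wc_{s_0}$ with $\Psi w_s=\Psi v_s$ and $w_s\to0$. Thus $v_s-w_s$ lies in $\Kc_s$ and tends to $v$.
\end{proof}

We come to the main result. The proof of (i) is a form of the Birman--Schwinger principle. The proof of (ii) applies the method of increasing subspaces of Hestenes and Uhlenbeck \cite{Hes,Uhl} to the family $\Kc_t$.

\begin{teo}[index theorem without signs]\label{thm:main}
Let $(X,\ell_0)$ be any symplectic differential system with any Lagrangian initial condition, and let $\Dc$ be a smooth family of subspaces.
\begin{itemize}
\item[(i)] As elements of $\mathbb N\cup\{+\infty\}$,
\[n_-(I|_\Kc)=\sum_{\tau>0}m(\tau).\]
\item[(ii)] If $\Dc$ is admissible, then $\mul_\Dc(t)$ is well defined and nonnegative, the relative focal instants are finite in number, and
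\[n_-(I|_\Kc)=n_-(I|_{\Kc_a})+\sum_{t\in[a,b[}\mul_\Dc(t).\]
If moreover $P\cap\Dc_a=\{0\}$, for instance if $\ell_0=L_0$, then
\[n_-(I|_\Kc)=\sum_{t\in]a,b[}\mul_\Dc(t).\]
\item[(iii)] If $\Dc$ is admissible, then
\[n_-(I|_\Kc)=\jM(X,\ell_0)-\jM(X_\red)-\dim(\Zc/\Zc_0).\]
\end{itemize}
\end{teo}

\begin{proof}
(i) The form $\mathsf W$ is compact and positive semidefinite, with kernel $\Sc$. Hence $\Ker(I+\tau\mathsf W)\cap\Sc=\Zc_0$ for all $\tau$. Both $I$ and $\mathsf W$ descend to $\Hc/\Zc_0$, so we may assume $\Zc_0=\{0\}$.

Represent $I$ by $T$ and $\mathsf W$ by $G^2$, with $G$ compact and self-adjoint. By Lemma~\ref{lem:forms}(c), $T_\sigma=T+\sigma G^2$ is invertible for small $\sigma>0$. The space $\Kc$ is the orthogonal of $\Sc=\Ker G$ also for $I+\sigma\mathsf W$. Therefore $\Kc=T_\sigma^{-1}\big(\overline{\operatorname{Im}G}\big)$, and the map $y\mapsto v=T_\sigma^{-1}Gy$ has dense image in $\Kc$. For such $v$,
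\[(I+\sigma\mathsf W)(v,v)=\langle GT_\sigma^{-1}Gy,y\rangle.\]
So the index of $I+\sigma\mathsf W$ on $\Kc$ is the number of negative eigenvalues of the compact self-adjoint operator $GT_\sigma^{-1}G$, counted with multiplicity.

For $\vartheta>0$, $G$ maps $\Ker(T_\sigma+\vartheta G^2)$ isomorphically onto the eigenspace of this operator for $-1/\vartheta$. The inverse is $y\mapsto-\vartheta T_\sigma^{-1}Gy$. Hence
\[n_-\big((I+\sigma\mathsf W)|_\Kc\big)=\sum_{\tau>\sigma}m(\tau).\]
The left side is at most $n_-(I|_\Kc)$, since $\mathsf W\ge0$. It tends to $n_-(I|_\Kc)$ as $\sigma\downarrow0$, since negative definiteness on a finite dimensional subspace is an open condition.

\smallskip
(ii) By Lemma~\ref{lem:pos}, we may choose the inner product of $\Kc$ so that $I|_\Kc$ is represented by $\Id+L$ with $L$ compact. Let $\Pi_t$ be the orthogonal projection onto $\Kc_t$. By Lemma~\ref{lem:nest}(b), $t\mapsto\Pi_t$ is strongly continuous. Therefore $L_t=\Pi_tL\Pi_t$ is continuous in norm. Put
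\[i(t)=n_-(I|_{\Kc_t}),\qquad \bar\imath(t)=i(t)+\dim\Zc+\nu(t).\]
By Lemma~\ref{lem:nest}(a), $\bar\imath(t)$ is the maximal dimension of a subspace of $\Kc_t$ on which $I\le0$. So $i$ and $\bar\imath$ are nondecreasing and bounded, and $\nu$ has one-sided limits.

Now $i(t)$ counts the eigenvalues of $L_t$ that are $<-1$, and $\bar\imath(t)$ counts those that are $\le-1$. Thus $i$ is lower semicontinuous and $\bar\imath$ is upper semicontinuous. By monotonicity, $i$ is left continuous and $\bar\imath$ is right continuous. The latter gives
\[i(t^+)-i(t)=\nu(t)-\nu(t^+)=\mul_\Dc(t).\]
The former shows that $i(b)-i(a)$ is the sum of these finitely many jumps. If $P\cap\Dc_a=\{0\}$, then $\Wc_a=\Sc$ and $\Kc_a=\Zc$. In that case $i(a)=\nu(a)=0$, and so $\mul_\Dc(a)=0$.

\smallskip
(iii) Suppose first that $\Ker I=\Zc=\{0\}$. Then $I|_\Kc$ is the Schur complement of $I|_\Sc$ in $I$, and it is invertible. So its index is stable under small perturbations of $B$. So are $\jM(X,\ell_0)$ and $\jM(X_\red)$, by homotopy invariance, and so is admissibility. Adding a small nonzero multiple of $\Id$ to $B^{-1}$ makes $\ell_0$ nondegenerate, and Theorem~\ref{thm:PT} gives the formula.

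In general, the case just treated applies to $X^\varepsilon$ for small $\varepsilon>0$, by Lemma~\ref{lem:forms}(c). Writing $I^\varepsilon$ and $\Kc^\varepsilon$ for the objects attached to $X^\varepsilon$, we get
\begin{equation}\label{eq:eps}
n_-(I^\varepsilon|_{\Kc^\varepsilon})=\jM(X,\ell_0)-\jM(X_\red).
\end{equation}
Write $\Sc=\Sc'\oplus\Zc$ with $\Sc'$ closed. Then $I$ is invertible on $\Sc'$, so $\Hc=\Sc'\oplus\Kc'$, where $\Kc'$ is the $I$-orthogonal of $\Sc'$. The space $\Kc$ is the orthogonal of $\Zc$ in $\Kc'$. In particular it has finite codimension in $\Kc'$, and $I|_{\Kc'}$ is essentially positive, with kernel $\Ker I$. Lemma~\ref{lem:forms}(b) with $V=\Zc$ gives
\begin{equation}\label{eq:hyp}
n_-(I|_{\Kc'})=n_-(I|_\Kc)+\dim(\Zc/\Zc_0).
\end{equation}

Let $\pi_\varepsilon$ be the projection along $\Sc'$ onto the $I^\varepsilon$-orthogonal of $\Sc'$. For $v\in\Kc'$, the vector $\pi_\varepsilon v-v$ lies in $\Sc'$ and has norm $O(\varepsilon)\|v\|$. Hence on $\Kc'$ we have
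\[J_\varepsilon:=I^\varepsilon(\pi_\varepsilon\cdot,\pi_\varepsilon\cdot)=I+\varepsilon\langle\cdot,\cdot\rangle_{L^2}+O(\varepsilon^2).\]
So $J_\varepsilon$ is positive definite on $\Zc$. Moreover $\pi_\varepsilon$ maps the $J_\varepsilon$-orthogonal of $\Zc$ onto $\Kc^\varepsilon$. By Lemma~\ref{lem:forms}(c),
\[n_-(I^\varepsilon|_{\Kc^\varepsilon})=n_-(J_\varepsilon)=n_-(I|_{\Kc'}).\]
Together with \eqref{eq:eps} and \eqref{eq:hyp}, this proves (iii).
\end{proof}

\begin{rem}
For $k=0$ and $\Dc=\{0\}$, parts (i) and (ii) give the classical theorem. In general, $\Nc_t$ is cut out of the $n$-dimensional space of solutions of $(X,\ell_0)$ by $n$ linear equations that depend smoothly on $t>a$. Suppose that $\Dc$ is admissible, the data are real-analytic and $\Ker I=\Zc=\{0\}$. Then the determinant of these equations has finitely many zeros, and $\mul_\Dc(t)$ is simply $\dim\Nc_t$.
\end{rem}

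\begin{rem}
Other self-adjoint boundary conditions add a finite dimensional term. Take $\ell_0=L_0$. Let $\hat\Hc\supset\Hc$ be defined by requiring $(v(a),v(b))$ to lie in a given subspace of $\R^{2n}$. Let $\hat I$ be given by the same integral as $I$, plus any symmetric boundary form. Let $\hat\Kc$ be the orthogonal of $\Sc$ in $\hat\Hc$. Part (i) holds with the same proof, once $\langle v(b),w(b)\rangle$ is added to $\mathsf W$.

Now let $\Dc$ be admissible, and let $\mathcal J$ be the space of solutions of $X$ in $\hat\Hc$. If $v\in\hat\Kc$ is orthogonal to $\Kc$, then $\hat I(v,\cdot)=I(w,\cdot)$ on $\Hc$ for some $w\in\Sc$, because $I$ is Fredholm. Thus $v-w\in\mathcal J$, and the orthogonal of $\Kc$ in $\hat\Kc$ is $\Zc+\mathcal J$. Also $\Ker(\hat I|_{\hat\Kc})=\Zc+\Ker\hat I$ by Lemma~\ref{lem:forms}(a). Lemma~\ref{lem:forms}(b) and part (ii) now give
\[n_-(\hat I|_{\hat\Kc})=\sum_{t\in]a,b[}\mul_\Dc(t)+n_-(\hat I|_{\mathcal J})+\dim_\Sc(\mathcal J\cap\Hc)-\dim_\Sc(\Ker\hat I\cap\Hc).\]
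\end{rem}

Admissibility cannot be omitted from (ii). For nondegenerate families it is equivalent to the finiteness of the index, by Lemma~\ref{lem:pos}. For degenerate families the count can fail even when the index is finite.

\begin{example}\label{ex:null}
Take $[a,b]=[0,\pi]$, $v=(x,y)$, $\ell_0=L_0$, $\Dc=\{y=0\}$ and
\[I(v,v)=\int_0^\pi 2x'y'-x^2-\omega^4y^2\,\dd t,\qquad\omega>1.\]
Then $\Kc=\{v\in\Hc:x=-y''\}$. For $W(v,v)=y^2$, the relative eigenvalues are $\omega^4-j^4$ with $j\ge1$, and they are simple. So $n_-(I|_\Kc)$ is the number of positive integers $j<\omega$.

On the other hand, let $v\in\Nc_t$ with $0<t<\pi$. Then $y(s)=c_1\sin\omega s+c_2\sinh\omega s$ on $[0,t]$. Since $y\in H^3$ vanishes on $[t,\pi]$, we have $y(t)=y'(t)=y''(t)=0$. This forces $v=0$. Also $\Kc_a=\{0\}$, so the right side of (ii) is zero.
\end{example}

\section{Geodesics in semi-Riemannian Manifolds}\label{sec:geo}

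In a parallel frame, the Jacobi equation along a geodesic is a symplectic differential system whose index form is the second variation of the action. So Theorem~\ref{thm:main} applies to every geodesic and every orthogonal initial submanifold, degenerate or not. We now turn to the global theory.

Suppose that $\R^r$ acts freely, properly and isometrically on $(M,\mathfrak g)$, and that the orbits have the same index $k$ as $\mathfrak g$. Principal $\R^r$-bundles are trivial, so
\[M=M_0\times\R^r,\qquad \mathfrak g=\mathfrak g_0+\rho(\dd u+\theta,\dd u+\theta).\]
Here $\mathfrak g_0$ is Riemannian, $\theta$ is an $\R^r$-valued one-form on $M_0$, and $\rho_x$ is a nondegenerate form of index $k$ on $\R^r$ for each $x\in M_0$. The metric is of \emph{G\"odel type} if $\theta=0$. We put $Q=\rho^{-1}$. \emph{Throughout this section, $M_0$ is connected and complete, and $Q$ and $\theta$ are bounded.}

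Curves are parametrized on $[0,1]$. A geodesic $\gamma=(x,u)$ has constant \emph{momentum} $\xi=\rho_x(u'+\theta(x'))\in{\R^r}^*$. Its action $E$ satisfies $2E=|x'|^2+Q_x(\xi,\xi)$ at every instant. We write $\Delta u=u(1)-u(0)$, and for a path $x$ in $M_0$ we set
\[\bar Q_x=\int_0^1Q_{x(t)}\,\dd t.\]
For the distribution tangent to the orbits, the reduced system along $\gamma$ is isomorphic to
\begin{equation}\label{eq:red}
f'=Q_{x(t)}\varphi,\qquad\varphi'=0;
\end{equation}
see \cite[Remarks 2.19 and 4.3]{PT}. The final instant is conjugate for it iff $\bar Q_x$ is degenerate.

\subsection{A variational principle without the reduced index}

Fix $p=(p_0,u_0)$ and $q=(q_0,u_0+d)$. Let $\Omega$ be a connected component of the manifold of $H^1$ paths from $p_0$ to $q_0$, with its usual complete metric. We use Routh's classical functional, keeping the momentum as a variable. On $\Mc=\Omega\times{\R^r}^*$, let
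\[F(x,\xi)=\frac12\int_0^1|x'|^2\,\dd t+\xi\Big(d+\int_x\theta\Big)-\frac12\bar Q_x(\xi,\xi).\]

\begin{prop}\label{prop:routh}
Given $(x,\xi)$, define $\gamma=(x,u)$ by $u(0)=u_0$ and $u'=Q_x\xi-\theta(x')$. Then $\gamma$ is a geodesic iff $\partial_xF(x,\xi)=0$, and
\begin{equation}\label{eq:routh}
\Delta u=d-\partial_\xi F,\qquad E=F-\xi(\partial_\xi F).
\end{equation}
Thus the critical points of $F$ correspond to the geodesics from $p$ to $q$ with projection in $\Omega$. At a critical point the Hessian of $F$ is essentially positive. It is nondegenerate iff $q$ is not conjugate to $p$ along $\gamma$, and then
\begin{equation}\label{eq:indexF}
n_-(\dd^2F)=\iM(\gamma)+r-k.
\end{equation}
\end{prop}
\begin{proof}
The geodesic Hamiltonian is $\frac12|\pi-\xi\circ\theta|^2+\frac12Q(\xi,\xi)$, with $\pi\in T^*M_0$. For fixed $\xi$, its Legendre transform in $\pi$ is the Lagrangian of $F(\cdot,\xi)$, up to a constant. This gives the first assertion, and \eqref{eq:routh} is a direct computation. Linearizing the correspondence identifies $\Ker\dd^2F$ with the Jacobi fields that vanish at both ends. The Hessian is a compact perturbation of the product metric.

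Suppose that $\bar Q_x$ is nondegenerate. Near $x$, solve $\partial_\xi F=0$ for $\xi$. This turns $F$ into the action restricted to the curves from $p$ to $q$ with constant momentum. By \cite[Theorem 4.2]{PT}, that restriction has index $\iM(\gamma)-\iM(X_\red)$ at $\gamma$. Since $\partial_\xi^2F=-\bar Q_x$, we get
\[n_-(\dd^2F)=n_+(\bar Q_x)+\iM(\gamma)-\iM(X_\red).\]
The Lagrangian curve of \eqref{eq:red} is the graph of $\int_0^tQ_{x(s)}\,\dd s$. Its Maslov index is the variation of the coindex of this form, namely $n_+(\bar Q_x)-(r-k)$. This proves \eqref{eq:indexF} in this case.

In general, replace $Q$ by $Q+\varepsilon\Id$ near the image of $x$, and $d$ by $d+\varepsilon\xi$. Then $(x,\xi)$ remains a critical point, and $\bar Q_x$ is nondegenerate for small $\varepsilon\ne0$. Neither side of \eqref{eq:indexF} changes, because the endpoints are not conjugate.
\end{proof}

\subsection{An estimate for the momentum}

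For $\xi\ne0$, let $\Gamma_\xi$ be the set of points of $M_0$ where the function $x\mapsto Q_x(\xi,\xi)$ vanishes together with its differential. When $\theta=0$, these are the points $x$ for which $t\mapsto(x,tQ_x\xi)$ is a lightlike geodesic. We consider three alternative hypotheses.
\begin{itemize}
\item[(A)] $\theta=0$, $M_0$ is compact, and for no $\xi\ne0$ does the convex hull of $\{Q_x\xi:x\in\Gamma_\xi\}$ contain $0$.
\item[(B)] $k=1$, $\rho$ is bounded, and for some $\zeta\in{\R^r}^*$ the gradient of $\zeta(u)$ is uniformly timelike, that is, $\sup\big(|\zeta\circ\theta|^2+Q(\zeta,\zeta)\big)<0$.
\item[(C)] $\theta=0$, and the forms $\bar Q_x$, $x\in\Omega$, have uniformly bounded inverses.
\end{itemize}
Hypothesis (C) is that of \cite[Theorem 4.8]{PT}. Under (A) and (B), $\bar Q_x$ is allowed to degenerate.

\begin{prop}\label{prop:generic}
For compact $M_0$, hypothesis \textup{(A)} holds for an open and dense set of maps $\rho$ in the $C^\infty$ topology.
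\end{prop}
\begin{proof}
By Carath\'eodory's theorem, (A) fails for $Q-\mu\Id$ iff there are points $x_0,\dots,x_r$ and unit vectors $c\in\R^{r+1}$ and $\xi$ such that
\[Q_{x_i}(\xi,\xi)=\mu,\qquad \dd_{x_i}Q(\xi,\xi)=0,\qquad \sum_i c_i^2Q_{x_i}\xi=\mu\xi.\]
For $\mu=0$ this is a closed condition on $Q$, by compactness. These equations also make $\mu$ a critical value of the smooth function $\sum_i c_i^2Q_{x_i}(\xi,\xi)$ on $M_0^{r+1}\times S^r\times S^{r-1}$. By Sard's theorem, $Q-\mu\Id$ satisfies (A) for almost every small $\mu$.
\end{proof}

\begin{lem}\label{lem:estimate}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. There is a smooth family $(Q^s,\theta^s)$, $s\in[0,1]$, of data as above, uniformly bounded together with their first $s$-derivatives, such that:
\begin{itemize}
\item $(Q^1,\theta^1)=(Q,\theta)$ and $\theta^0=0$;
\item $Q^0=Q$ in case \textup{(A)}, and $Q^0$ is constant in cases \textup{(B)} and \textup{(C)};
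\item for some $K$, all geodesics of all these metrics with projection in $\Omega$ satisfy
\begin{equation}\label{eq:apriori}
|\xi|^2\le K\big(1+|\Delta u|^2+E^+\big),\qquad E^+=\max\{E,0\}.
\end{equation}
\end{itemize}
\end{lem}
\begin{proof}
(A) Take the constant family. If \eqref{eq:apriori} fails, there are geodesics $(x_j,u_j)$ with
\[R_j=|\xi_j|\to\infty,\qquad|\Delta u_j|=o(R_j),\qquad E_j^+=o(R_j^2).\]
We may assume that $\eta_j=\xi_j/R_j$ converges to some $\eta$. We may also assume that the images of Lebesgue measure under the $x_j$ converge weakly to a probability measure $\mathfrak m$ on $M_0$. With $U_j(x)=Q_x(\eta_j,\eta_j)$ we have
\[x_j''=-\tfrac12R_j^2\nabla U_j,\qquad R_j^{-2}|x_j'|^2+U_j(x_j)=2R_j^{-2}E_j,\qquad\int_0^1Q_{x_j}\eta_j\,\dd t=\frac{\Delta u_j}{R_j}\to0.\]
The last relation gives $\int U_j(x_j)\to0$. Integrating the second then shows that $R_j^{-2}\int|x_j'|^2$ and $R_j^{-2}E_j$ tend to $0$. Hence $\int|U_j(x_j)|\to0$, and $|x_j'|=O(R_j)$ uniformly. Now integrate
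\[(U_j\circ x_j)''=\operatorname{Hess}U_j(x_j',x_j')-\tfrac12R_j^2|\nabla U_j|^2\]
and divide by $R_j^2$. This gives $\int|\nabla U_j(x_j)|^2\to0$. So $\mathfrak m$ is supported in the compact set $\Gamma_\eta$, and $\int Q_x\eta\,\dd\mathfrak m=0$. This contradicts (A).

\smallskip
(B) Write $\xi=\xi_0\zeta+\hat\xi$, with $\hat\xi$ in a fixed complement of $\zeta$. Completing the square,
\[Q(\xi,\xi)=-\chi\,l^2+h(\hat\xi,\hat\xi),\qquad l=\xi_0+\beta(\hat\xi),\qquad\chi=-Q(\zeta,\zeta).\]
Here $h>0$, the quantities $\chi,\beta,h,h^{-1}$ are bounded, and $\chi\ge|\zeta\circ\theta|^2+\delta$ for some $\delta>0$. The deformation
\[\theta^s=s\theta,\quad\beta^s=s\beta,\quad h^s=sh+(1-s)\Id,\quad\chi^s=s\chi+(1-s)\sup\chi\]
keeps these bounds uniformly, so we drop the index $s$. Along a geodesic we have $\chi l=-\zeta(u')-\zeta\theta(x')$, and therefore
\[2E=|x'|^2+h(\hat\xi,\hat\xi)-\chi^{-1}\big(\zeta(u')+\zeta\theta(x')\big)^2.\]
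Since $\sup\chi^{-1}|\zeta\circ\theta|^2<1$, this bounds $|x'|^2+|\hat\xi|^2$ by a constant times $E^++\zeta(u')^2$. The same bound follows for $l^2$, and so for $|\xi|^2$. It remains to evaluate at an instant where $\zeta(u')=\zeta(\Delta u)$.

\smallskip
(C) A path in $\Omega$ can spend nearly all its time at rest at finitely many given points, in given proportions. So the forms $\bar Q_x$ are dense in the closed convex hull of the values of $Q$. All elements of that hull therefore have uniformly bounded inverses. Take $Q^s=sQ+(1-s)Q_{p_0}$, $\theta^s=0$, and use $\Delta u=\bar Q^s_x\xi$.
\end{proof}

\subsection{Morse relations}

We keep the assumptions of Lemma~\ref{lem:estimate}. Let $F^s$ be the functional attached to $Q^s$, $\theta^s$ and the displacement $sd$. The bounds on the data give a constant $K'$ such that
\begin{equation}\label{eq:coercive}
F^s\ge\tfrac14\|x'\|_{L^2}^2-K'(1+|\xi|^2),\qquad|\partial_sF^s|\le K'\big(1+|\xi|^2+\|x'\|_{L^2}^2\big).
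\end{equation}

We use the following standard compactness property:
\begin{itemize}
\item[$(*)$] If $\xi_j$ is bounded, $F^{s_j}(x_j,\xi_j)$ is bounded above and $\|\partial_xF^{s_j}(x_j,\xi_j)\|\to0$, then $(s_j,x_j,\xi_j)$ has a convergent subsequence.
\end{itemize}
Indeed, by \eqref{eq:coercive} the $x_j$ are bounded in $H^1$ and stay in a compact subset of $M_0$. So, along a subsequence, $(s_j,\xi_j)$ may be replaced by its limit. Then $(*)$ is the usual Palais--Smale property of a Lagrangian that is quadratic and positive definite in the velocity; see \cite{AS}.

Estimate \eqref{eq:apriori} concerns exact geodesics only. A change of metric turns it into a gradient estimate.

\begin{lem}\label{lem:metric}
There are $\delta>0$, $R\ge1$ and a complete Riemannian metric on $\Mc$ such that, for all $s$,
\[\|\dd F^s\|\ge\delta|\xi|\quad\text{whenever}\quad|\xi|\ge R\quad\text{and}\quad F^s\le\delta|\xi|^2.\]
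In this metric $F$ satisfies the Palais--Smale condition.
\end{lem}
\begin{proof}
Choose $\delta$ with $2K(\delta+\delta^2)\le\frac12$, and an integer $R$ with $R^2>2K(1+2|d|^2)$. For an integer $j\ge R$, consider the closed set of triples $(s,x,\xi)$ with
\[j\le|\xi|\le j+1,\qquad F^s\le\delta|\xi|^2,\qquad|\partial_\xi F^s|\le\delta|\xi|.\]
Suppose that $\partial_xF^s$ vanishes at a point of this set. By \eqref{eq:routh} we get a geodesic with $|\Delta u|\le|d|+\delta|\xi|$ and $E\le2\delta|\xi|^2$, which contradicts \eqref{eq:apriori}. So by $(*)$ there is $\varepsilon_j>0$ with $\|\partial_xF^s\|\ge\varepsilon_j$ on this set.

Choose a smooth positive function $\Lambda(\xi)$ with $\Lambda\ge\delta(j+1)/\varepsilon_j$ for $j\le|\xi|\le j+1$. Give $\Mc$ the metric
\[\Lambda(\xi)^{-2}\langle\cdot,\cdot\rangle_{H^1}+|\dd\xi|^2.\]
It is complete: $\xi$ is bounded along any path of finite length, and where $\xi$ is bounded the metric is equivalent to the product metric. The estimate follows from $\|\dd F^s\|^2=\Lambda^2\|\partial_xF^s\|^2+|\partial_\xi F^s|^2$. It shows that $\xi$ is bounded along Palais--Smale sequences, and then $(*)$ applies.
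\end{proof}

Let $\mathfrak P_\lambda$ denote the Poincar\'e series with coefficients in a field.

\begin{teo}[Morse relations]\label{thm:morse}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. Consider the geodesics from $p$ to $q$ with projection in $\Omega$, and suppose that $q$ is not conjugate to $p$ along any of them. Let $n_i$ be the number of those with Maslov index $i$. Then
\[\sum_in_i\lambda^{i+r-k}=\mathfrak R(\lambda)+(1+\lambda)\mathfrak Q(\lambda),\]
where $\mathfrak Q$ is a power series with coefficients in $\mathbb N\cup\{+\infty\}$, and
\[\mathfrak R(\lambda)=\begin{cases}\mathfrak P_\lambda\big(\Mc,\{(x,\xi):\bar Q_x(\xi,\xi)>0\}\big)&\text{in case \textup{(A)}},\\[2pt]
\lambda^{r-k}\,\mathfrak P_\lambda(\Omega)&\text{in cases \textup{(B)} and \textup{(C)}}.\end{cases}\]
\end{teo}
\begin{proof}
By \eqref{eq:coercive}, there is $N>1$ such that $F^s>1-N$ whenever $|\xi|\le R$. On $\{F^s\le1-N\}$ we therefore have $|\xi|>R$ and $\|\dd F^s\|\ge\delta|\xi|$. On the same set, \eqref{eq:coercive} bounds $|\partial_sF^s|$ by a constant times $|\xi|^2$.

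In particular $F=F^1$ has no critical points in $\{F\le-N\}$. By Lemma~\ref{lem:metric} and Proposition~\ref{prop:routh}, Morse theory on Hilbert manifolds \cite{Ch} gives the stated relations with $\mathfrak R=\mathfrak P_\lambda(\Mc,\{F\le-N\})$. It remains to identify this pair, which does not require the non conjugacy assumption.

Let $\psi$ be a smooth function with values in $[0,1]$, equal to $1$ on $]-\infty,\frac12-N]$ and to $0$ on $[1-N,+\infty[$. Consider the time dependent vector field
\[V_s=-\psi(F^s)\,\partial_sF^s\,\frac{\nabla F^s}{\|\nabla F^s\|^2}.\]
Its norm is at most a constant times $|\xi|$. Along an integral curve $|\xi|$ grows at most exponentially, so the curve has finite length. By completeness the flow is defined on all of $[0,1]$, in both directions. The function $F^s$ is constant along the flow where $F^s<\frac12-N$. Hence the pairs $(\Mc,\{F^1\le-N\})$ and $(\Mc,\{F^0\le-N\})$ are diffeomorphic.

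Finally,
\[\{F^0\le-N\}=\big\{(x,\xi):\bar Q^0_x(\xi,\xi)\ge2N+\|x'\|^2_{L^2}\big\}.\]
By dilation of $\xi$, this set is a deformation retract of
\[\Uc=\{(x,\xi):\bar Q^0_x(\xi,\xi)>0\}.\]
This settles case (A). In the other cases $Q^0$ is constant, of coindex $r-k$. Then $(\Mc,\Uc)$ has the homology of $\Omega\times(D^{r-k},\partial D^{r-k})$.
\end{proof}

In case (A) the loop space still gives a lower bound, by an argument from Smith theory.

\begin{cor}\label{cor:conn}
Assume \textup{(A)}, \textup{(B)} or \textup{(C)}. Any two points of $M$ are joined by a geodesic in every homotopy class. If $M_0$ is compact and has positive dimension, they are joined by infinitely many geodesics. Under the non conjugacy assumption of Theorem~\ref{thm:morse}, for every $m\ge0$,
\begin{equation}\label{eq:smith}
\sum_{i\le m+k}n_i\ \ge\ \sum_{j\le m}\dim H_j(\Omega;\Z_2).
\end{equation}
\end{cor}
\begin{proof}
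We use $\Z_2$ coefficients, and first show that
\begin{equation}\label{eq:betti}
\beta:=\sum_{j\le m+r}\dim H^j(\Mc,\Uc)\ \ge\ \sum_{j\le m}\dim H^j(\Omega).
\end{equation}
We may assume that $\beta$ is finite. The group $G=\Z_2$ acts on $(\Mc,\Uc)$ by $\xi\mapsto-\xi$. Borel cohomology $H_G^*$ is a module over $\Z_2[w]$, with $\deg w=1$, and $H_G^*(\Mc)=H^*(\Omega)[w]$.

The equivariant map $(x,\xi)\mapsto\xi/|\xi|$ from $\Uc$ to $S^{r-1}$ shows that $w^r$ annihilates $H_G^*(\Uc)$. So the image of $H_G^*(\Mc,\Uc)$ in $H^*(\Omega)[w]$ contains $w^rH^*(\Omega)$.

On the other hand, the Gysin sequence embeds $H_G^*(\Mc,\Uc)/wH_G^*(\Mc,\Uc)$ in $H^*(\Mc,\Uc)$. By induction on the degree, the classes of degree at most $m+r$ in $H_G^*(\Mc,\Uc)$ lie in a submodule with at most $\beta$ generators. The image of this submodule has rank at most $\beta$, and it contains $w^rH^j(\Omega)$ for all $j\le m$. This proves \eqref{eq:betti}, and \eqref{eq:smith} follows from the Morse relations.

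The three hypotheses do not depend on $p$, $q$ or $\Omega$; for (C), see the proof of Lemma~\ref{lem:estimate}. If a homotopy class contained no geodesic, the non conjugacy assumption would hold for it vacuously. Then \eqref{eq:smith} would fail for $m=0$.

Finally, let $M_0$ be compact of positive dimension, and suppose that only finitely many geodesics join $p$ to $q$. Then $\pi_1(M_0)$ is finite. The critical points of $F$ are isolated and have essentially positive Hessians, so their critical groups have finite total dimension \cite{Ch}. Hence $H^*(\Mc,\Uc)$ is finite dimensional, and by \eqref{eq:betti} so is $H^*(\Omega)$. But $\Omega$ is homotopy equivalent to the loop space of a closed simply connected manifold of positive dimension. Its homology is infinite dimensional by Serre's theorem \cite{Se}, a contradiction.
\end{proof}

\subsection{An example}\label{sub:example}

Let $M_0=\R/2\pi\Z$, $u=(y,z)$, and
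\[\mathfrak g=\dd x^2+\dd y^2-(\dd z-\phi\,\dd y)^2,\qquad\phi(x)=c\sin x,\quad c>0.\]
Here $r=2$, $k=1$ and $Q(\xi,\xi)=(\xi_1+\phi\xi_2)^2-\xi_2^2$. The determinant of $\bar Q_x$ is the variance of $\phi\circ x$ minus $1$. So (C) holds iff $c<1$.

A point of $\Gamma_\xi$ satisfies $x=\pm\pi/2$ and $|\xi_1\pm c\xi_2|=|\xi_2|$. Since $Q_x\xi\ne0$, hypothesis (A) can fail only if both points lie in the same $\Gamma_\xi$. This forces $\xi_1=0$ and $c=1$. Thus (A) holds for all $c\ne1$.

Let $\Omega$ be the class of paths that lift to paths from $-\pi/2$ to $\pi/2$, and let $d=(0,T)$. Along a geodesic with projection in $\Omega$,
\[x'^2+(\xi_1+\phi\xi_2)^2=e^2\]
for a constant $e>0$. The second term attains its maximum at one of the equilibria $\pm\pi/2$, and $x$ is not constant. So $e^2$ exceeds this maximum, and $x'>0$. Put $\eta=\xi/e$. These geodesics are parametrized by the $\eta$ with $|\eta_1|+c|\eta_2|<1$, the value of $e$ being fixed by the length of the time interval. We have
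\[\Delta y=\int_{-\pi/2}^{\pi/2}\frac{\eta_1+\phi\eta_2}{\sqrt{1-(\eta_1+\phi\eta_2)^2}}\,\dd x.\]
This has positive derivative in $\eta_1$ and vanishes for $\eta_1=0$. So the geodesics from $p$ to $q$ in the class $\Omega$ correspond to the solutions of
\[T=Z(\eta_2):=\int_{-\pi/2}^{\pi/2}\frac{\eta_2(\phi^2-1)}{\sqrt{1-\phi^2\eta_2^2}}\,\dd x,\qquad|\eta_2|<1/c.\]

\emph{The case $c=1$.} Here $|Z|<\int_{-\pi/2}^{\pi/2}\cos x\,\dd x=2$. For $|T|\ge2$ the class $\Omega$ contains no geodesic from $p$ to $q$. So Corollary~\ref{cor:conn} does not extend to all G\"odel-type metrics over a compact base. Within this family, its first conclusion holds exactly when (A) does.

\emph{The case $c>1$.} The function $Z$ is odd, and both $Z$ and $Z'$ tend to $+\infty$ as $\eta_2\uparrow1/c$. So for large $T$ there is exactly one geodesic in the class. The Jacobian of $\eta\mapsto(\Delta y,\Delta z)$ does not vanish there, so its endpoints are not conjugate.

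To find its index, fix any $\xi$. The time of flight from $-\pi/2$ to $\pi/2$ decreases strictly with $e$, so $F(\cdot,\xi)$ has exactly one critical point, its minimum. The minimum is nondegenerate, because $x'$ is a positive solution of the linearized equation. Hence $\xi\mapsto\min F(\cdot,\xi)$ is smooth. It tends to $-\infty$ at infinity, since $\bar Q_x$ is positive definite for some $x\in\Omega$. Its maximum must be our geodesic, which therefore has $n_-(\dd^2F)=2$ and Maslov index $1$.

Since $\Omega$ is contractible and $n_0=0$, the series $\mathfrak R$ of case (A) cannot be replaced by $\lambda^{r-k}\mathfrak P_\lambda(\Omega)$. For the same reason, the shift by $k$ in \eqref{eq:smith} cannot be omitted.

\begin{thebibliography}{99}

\bibitem{AM} A.~Abbondandolo, P.~Majer, \emph{A Morse complex for Lorentzian geodesics}, Asian J. Math. \textbf{12} (2008); arXiv:math/0605261.

\bibitem{AS} A.~Abbondandolo, M.~Schwarz, \emph{A smooth pseudo-gradient for the Lagrangian action functional}, Adv. Nonlinear Stud. \textbf{9} (2009).

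\bibitem{BCF1} R.~Bartolo, A.~M.~Candela, J.~L.~Flores, \emph{A note on geodesic connectedness of G\"odel type spacetimes}, arXiv:1106.0211.

\bibitem{BCF2} R.~Bartolo, A.~M.~Candela, J.~L.~Flores, \emph{Remarks on global geodesic properties of G\"odel type spacetimes}, arXiv:1201.2087.

\bibitem{BC} R.~Bartolo, E.~Caponio, \emph{Geodesic connectedness of globally hyperbolic spacetimes with a causal Killing vector field}, arXiv:2611.12207.

\bibitem{BP} P.~Benevieri, P.~Piccione, \emph{On a formula for the spectral flow and its applications}, arXiv:0801.4102.

\bibitem{CFS} A.~M.~Candela, J.~L.~Flores, M.~S\'anchez, \emph{Global hyperbolicity and Palais--Smale condition for action functionals in stationary spacetimes}, Adv. Math. \textbf{218} (2008).

\bibitem{CS} A.~M.~Candela, M.~S\'anchez, \emph{Geodesic connectedness in G\"odel type space-times}, Differential Geom. Appl. \textbf{12} (2000).

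\bibitem{Ch} K.-C.~Chang, \emph{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem{GPP} R.~Giamb\`o, P.~Piccione, A.~Portaluri, \emph{On the Maslov index of Lagrangian paths that are not transversal to the Maslov cycle. Semi-Riemannian index theorems in the degenerate case}, arXiv:math/0306187.

\bibitem{Hel} A.~D.~Helfer, \emph{Conjugate points on spacelike geodesics or pseudo-self-adjoint Morse--Sturm--Liouville systems}, Pacific J. Math. \textbf{164} (1994).

\bibitem{Hes} M.~R.~Hestenes, \emph{Applications of the theory of quadratic forms in Hilbert space to the calculus of variations}, Pacific J. Math. \textbf{1} (1951).

\bibitem{JMP} M.~A.~Javaloyes, A.~Masiello, P.~Piccione, \emph{Pseudo focal points along Lorentzian geodesics and Morse index}, arXiv:0711.3032.

\bibitem{Kr} W.~Kratz, \emph{Definiteness of quadratic functionals}, Analysis \textbf{23} (2003).

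\bibitem{MPP} M.~Musso, J.~Pejsachowicz, A.~Portaluri, \emph{A Morse index theorem and bifurcation for perturbed geodesics on semi-Riemannian manifolds}, arXiv:math/0311147.

\bibitem{PT} P.~Piccione, D.~V.~Tausk, \emph{An index theory for paths that are solutions of a class of strongly indefinite variational problems}, Calc. Var. Partial Differential Equations \textbf{15} (2002); arXiv:math/0108044.

\bibitem{PT2} P.~Piccione, D.~V.~Tausk, \emph{The Morse index theorem in semi-Riemannian geometry}, Topology \textbf{41} (2002); arXiv:math/0011090.

\bibitem{PT3} P.~Piccione, D.~V.~Tausk, \emph{On the distribution of conjugate points along semi-Riemannian geodesics}, Comm. Anal. Geom. \textbf{11} (2003).

\bibitem{RS} J.~Robbin, D.~Salamon, \emph{The Maslov index for paths}, Topology \textbf{32} (1993).

\bibitem{Se} J.-P.~Serre, \emph{Homologie singuli\`ere des espaces fibr\'es}, Ann. of Math. \textbf{54} (1951).

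\bibitem{Uhl} K.~Uhlenbeck, \emph{The Morse index theorem in Hilbert space}, J. Differential Geom. \textbf{8} (1973).

\bibitem{Vit} H.~Vit\'orio, \emph{The spectral flow of a restriction to a subspace and the Maslov indices in a symplectic reduction}, arXiv:2410.06930.

\end{thebibliography}

\end{document}
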